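\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\vare}{\varepsilon}
\newcommand{\Oe}{O_{\vare}}
\newcommand{\yes}{\textsc{yes}}
\newcommand{\no}{\textsc{no}}

\begin{document}

\title{Approximate Colored Range Counting Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rahul proved that the number of colors among the $3$-sided rectangles
containing a query point on a $U\times U$ grid can be approximated in
$O(\log\log U)$ time with linear space. We give a short, elementary proof.
The data structure consists of one predecessor structure and some arrays,
and the query is a binary search. The same approach gives a simpler and
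better solution for colored dominance search in three dimensions, with
linear space and logarithmic query time.
\end{abstract}

\section{Introduction}

Consider a set $S$ of $n$ geometric objects, each of which has a
\emph{color}. A color is \emph{present} in a query $q$ if some object of
that color meets $q$, and $k$ denotes the number of colors present. Given
$\vare\in(0,1)$ in advance, a data structure for \emph{approximate colored
range counting} must answer every query with a number between $(1-\vare)k$
and $(1+\vare)k$. We write $[U]=\{1,\ldots,U\}$, and $\Oe(\cdot)$ suppresses
factors that depend only on $\vare$.

\subsection{Previous work and background}

\paragraph{Approximate levels.}
A standard way to estimate $k$ is to compare it approximately with a
geometric sequence of thresholds. Aronov and Har-Peled~\cite{ah08} make the
comparisons with random samples. Afshani and Chan~\cite{ac09} and Afshani,
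Hamilton and Zeh~\cite{ahz10} use approximate levels and shallow cuttings,
and Har-Peled and Sharir~\cite{hs11} obtain approximate levels from levels
of a sample. For uncolored dominance queries on an $n\times n$ grid,
Nekrich~\cite{n09} gets linear space and $O(\log\log n)$ time by binary
search over staircases. Our query algorithm is closest to his.

\paragraph{Colored problems.}
Rahul~\cite[Theorem~1]{r17} solved colored $3$-sided rectangle stabbing, and
two special cases of it, with $\Oe(n)$ space and $\Oe(\log\log U)$ query
time. He also treated colored dominance search in
$\IR^3$~\cite[Theorem~2]{r17}, and gave general reductions that sample whole
colors. Later, El-Zein, Munro and Nekrich~\cite{emn17} obtained constant
query time for colored points on a line, and Chan, He and
Nekrich~\cite{chn20} used color sampling for reporting in three dimensions.
We know of no later simplification of Rahul's two theorems.

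\subsection{Motivation}

The proof of the stabbing theorem in~\cite{r17} has five stages. It removes
the colors by decomposing the union of each color class, builds nested
shallow cuttings, searches two ranges of levels with fusion trees, handles
the lowest levels with a shared table of conflict lists, and finally
invokes~\cite{ahz10} to turn a constant factor into $1+\vare$. We show that
the theorem can be proved without any of these stages.

\subsection{Our results and techniques}

Our main result is a new proof of the stabbing theorem. We then apply the
same approach in $\IR^3$, where it improves both bounds (see
Table~\ref{table:results}). All bounds are worst-case, and every query is
answered correctly. The general reductions of~\cite{r17} are neither used
nor reproved.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Colored problem & Rahul~\cite{r17} & This paper & Model\\
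\hline\hline
Interval stabbing, 2d dominance, & S: $\Oe(n)$ & S: $O(n/\vare)$ & word-\\
$3$-sided rectangle stabbing & Q: $\Oe(\log\log U)$ &
Q: $O(\log\log U+\log\frac1\vare)$ & RAM\\
\hline
Dominance in $\IR^3$ & S: $\Oe(n\log^*n)$ & S: $\Oe(n)$ & pointer\\
 & Q: $\Oe(\log n\log\log n)$ & Q: $O(\vare^{-1}\log n)$ & machine\\
\hline
\end{tabular}
\caption{Space (S) and query time (Q).}
\label{table:results}
\end{table}

\paragraph{Our techniques.}
When a query point crosses one vertical side of one rectangle, the number of
colors present changes by at most one. So to compare $k$ approximately with
$t$, it is enough to store one height for each run of about $\vare t$
vertical sides. These runs correspond to the slabs of~\cite{r17}. We make
them narrow enough to give the final accuracy at once, and define the height
directly from the colored count. A comparison is then one array access, so
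binary search over the thresholds is already fast enough. In $\IR^3$, the
array is replaced by a small set of witness points.

\paragraph{Paper organization.}
Section~\ref{sec:stab} contains the whole proof of the stabbing theorem.
Section~\ref{sec:dom} treats dominance search in $\IR^3$, and
Section~\ref{sec:concl} lists open problems.

\section{$3$-sided Rectangle Stabbing in 2d}\label{sec:stab}

The following is Theorem~1 of~\cite{r17}, with the dependence on $\vare$
made explicit.

\begin{theorem}\label{thm:stab}
In each setting below, approximate colored counting queries on $n$ colored
objects can be answered in $O(\log\log U+\log\frac1\vare)$ time by a
word-RAM data structure of size $O(n/\vare)$.
\begin{enumerate}
\item {\bf Interval stabbing.} The objects are intervals with endpoints in
$[U]$, and a query is a point of $[U]$.
\item {\bf Dominance search in 2d.} The objects are points of $[U]^2$, and a
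query is a quadrant $[q_x,\infty)\times[q_y,\infty)$ with
$(q_x,q_y)\in[U]^2$.
\item {\bf $3$-sided rectangle stabbing in 2d.} The objects are rectangles
$[a,b]\times[c,\infty)$ with $a,b,c\in[U]$, and a query is a point
$(q_x,q_y)\in[U]^2$.
\end{enumerate}
\end{theorem}

As usual, a word has $\Omega(\log(n+U))$ bits. The only outside result we
need is predecessor search.

\begin{fact}[Willard~\cite{w83}, with the hashing of~\cite{fks84}]
\label{fact:pred}
A list of $m$ integers from $[U]$ can be stored in $O(m)$ words so that the
number of entries not exceeding a query integer is found in $O(\log\log U)$
worst-case time.
\end{fact}

It suffices to treat setting~(3). An interval $[a,b]$ becomes the rectangle
$[a,b]\times[1,\infty)$. In setting~(2), a point $p$ becomes
$[1,p_x]\times[U+1-p_y,\infty)$ and the query becomes $(q_x,U+1-q_y)$.
We may also assume $n<U^2$, since otherwise the answers to all queries fit
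in a table of $n$ words.

We first reduce counting to approximate comparisons, and then implement each
comparison by an array.

\subsection{Reduction to a decision problem}

Let $\delta=\vare/3$, and for an integer $t\ge1$ let
$t^+=t+\lfloor\delta t\rfloor$. Note that $t^+<2t$. A \emph{$t$-test} is a
procedure that answers \no\ if $k<t$ and \yes\ if $k\ge t^+$. In between, it
may give either answer. Define thresholds by
\[ t_0=1,\qquad t_{j+1}=t_j^++1, \]
and let $L$ be the first index with $t_L>n$. Since the $t_j$ are integers
and $t_{j+1}>(1+\delta)t_j$, we have $L\le n$ and $L=O(\vare^{-1}\log n)$.

\begin{lemma}\label{lem:ladder}
Apply a $t_j$-test to a query for each $j=0,\ldots,L-1$. The tests that
answer \yes\ form a prefix of this sequence. If the prefix is empty, then
$k=0$. If it ends at $j$, then $t_j\le k\le(1+\vare)t_j$, so $t_j$ is a
valid answer.
\end{lemma}

\begin{proof}
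If test $j\ge1$ answers \yes, then $k\ge t_j>t_{j-1}^+$, so test $j-1$
answers \yes. If test $0$ answers \no, then $k<t_0^+=1$. If the last \yes\
comes from test $j$, then $t_j\le k<t_{j+1}^+$ (for $j=L-1$, because
$k\le n<t_L$). As $t_{j+1}\le2t_j$,
\[ k\le t_{j+1}^+-1=t_j^++\lfloor\delta t_{j+1}\rfloor\le(1+3\delta)t_j.
\qedhere \]
\end{proof}

\subsection{Decision structure}

Give each rectangle $[a,b]\times[c,\infty)$ two \emph{events}: an insertion
at $a$ and a deletion at $b+1$. Sort the $2n$ events by coordinate, breaking
ties arbitrarily. For $0\le i\le2n$, consider the rectangles that have been
inserted but not deleted after $i$ events, and let $k_i(y)$ be the number of
colors among those with $c\le y$. The function $k_i$ is nondecreasing. An
event affects only one color, so
\begin{equation}\label{eq:lip}
|k_i(y)-k_{i'}(y)|\le|i-i'|.
\end{equation}
The \emph{index} of a query $(q_x,q_y)$ is the number $i$ of events with
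coordinate at most $q_x$. For this $i$ we have $k=k_i(q_y)$.

\begin{lemma}\label{lem:array}
Let $s=\lfloor\delta t\rfloor+1$. Given the index of the query, a $t$-test
can be performed in $O(1)$ time using an array of at most $2n/s+1$ words.
\end{lemma}

\begin{proof}
Put index $i$ in block $\lfloor i/s\rfloor$. For each block $m$, store
\[ A[m]=\min\{\,y\in[U] : k_{i'}(y)\ge t
\text{ for every $i'$ in block $m$}\,\}, \]
or $U+1$ if there is no such $y$. For a query with index $i$, answer \yes\
exactly when $q_y\ge A[\lfloor i/s\rfloor]$.

If the answer is \yes, then $k=k_i(q_y)\ge t$. Conversely, if
$k\ge t^+=t+s-1$, then~\eqref{eq:lip} gives $k_{i'}(q_y)\ge t$ for every
$i'$ in the block of $i$, so the answer is \yes.
\end{proof}

\subsection{Final structure}

\paragraph{Data structure.}
Store the event coordinates as in Fact~\ref{fact:pred}. For each $j<L$,
store $t_j$, the block length $s_j=\lfloor\delta t_j\rfloor+1$, and the
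array of Lemma~\ref{lem:array}.

\paragraph{Query algorithm.}
Compute the index of the query. Find by binary search the last $j$ whose
test answers \yes, and return $t_j$. If there is none, return $0$. This is
correct by Lemma~\ref{lem:ladder}.

\paragraph{Analysis.}
The query takes $O(\log\log U+\log L)$ time, which is
$O(\log\log U+\log\frac1\vare)$ because $n<U^2$. The space is
$O(n+n\sum_j1/s_j)$. At most $1/\delta$ thresholds satisfy
$t_j\le1/\delta$, and each adds at most $1$ to the sum. For the others,
$1/s_j<1/(\delta t_j)<1$, and the bound $1/(\delta t_j)$ shrinks by a factor
of at least $1+\delta$ at each step. Hence
\[ \sum_j\frac1{s_j}\le\frac1\delta+\sum_{h\ge0}(1+\delta)^{-h}
=1+\frac2\delta, \]
and the space is $O(n/\vare)$. Theorem~\ref{thm:stab} is proved. \qed

\begin{remark}
On the way to his theorem, Rahul obtains $\Oe(1)$ query time when
$U=O(n)$~\cite[Lemma~2]{r17}. We did not need this, but our arrays give it
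too if, like him, we use fusion trees. The index can now be read from a
table, and by Lemma~\ref{lem:ladder} it remains to count how many of the $L$
array entries belonging to that index are at most $q_y$.

Split the indices into groups of $g=\lceil\log n\rceil$ consecutive ones. A
group uses at most $\sum_j(g/s_j+2)=\Oe(\log n)$ entries. Sort them and
store them in a fusion tree~\cite{fw93}, which has linear size and finds the
rank of $q_y$ among this many keys in $\Oe(1)$ time. For each index, mark
its own $L$ entries of the sorted list in a bit vector of $\Oe(1)$ words.
The count we want is the number of marks up to the rank of $q_y$. It is
found in $\Oe(1)$ time with a table of bit counts of size $O(n)$. The total
space is $\Oe(n)$.
\end{remark}

\section{Colored Dominance Search in $\IR^3$}\label{sec:dom}

A point $v$ \emph{dominates} $p$ if $p\le v$ in every coordinate. The next
theorem strengthens Theorem~2 of~\cite{r17}.

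\begin{theorem}\label{thm:dom}
For a set $S$ of $n$ colored points in $\IR^3$, there is a pointer machine
data structure of size $\Oe(n)$ that approximately counts the colors among
the points dominated by a query point in $O(\vare^{-1}\log n)$ time.
\end{theorem}

We use one classical structure for uncolored reporting in the plane.

\begin{fact}[Chazelle~\cite{c86}]\label{fact:encl}
On a pointer machine, $N$ axis-parallel rectangles in the plane can be
stored in $O(N)$ space so that the $\kappa$ rectangles containing a query
point are reported in $O(\log N+\kappa)$ time.
\end{fact}

Replace the coordinates by ranks, breaking ties arbitrarily, so that the
points have distinct integer coordinates on each axis. Three binary searches
map a query to an equivalent point of $\IZ^3$. For $P\subseteq S$, let
$k_P(v)$ be the number of colors among the points of $P$ dominated by $v$.
For an integer $t\ge1$, let $M_t(P)$ be the set of minimal points of
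$\{v\in\IZ^3:k_P(v)\ge t\}$. Thus $k_P(q)\ge t$ if and only if $q$ dominates
a point of $M_t(P)$.

We first bound $|M_t(P)|$, then sample colors to get a much smaller set that
suffices for a $t$-test, and finally run all the tests with one query to
Fact~\ref{fact:encl}.

\subsection{Exact levels}

The following bound is of the kind usually obtained by the Clarkson--Shor
method~\cite{cs89}. Here a direct count is enough.

\begin{lemma}\label{lem:exact}
Every $v\in M_t(P)$ has $k_P(v)=t$, and $|M_t(P)|\le13\,|P|\,t^2$.
\end{lemma}

\begin{proof}
Lowering one coordinate of $v$ by $1$ loses at most one point of $P$, and by
minimality it loses a color. So $k_P(v)=t$, and the lost point is the only
point of its color dominated by $v$. The three axes give at most three such
\emph{defining points}, and $v$ is their coordinatewise maximum.

Define a directed graph on $P$ as follows. The $z$-column of $p$ consists of
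the points of $P$ with $x\le p_x$ and $y\le p_y$. Take the lowest point of
each color in this column, and draw arcs from $p$ to the $t$ lowest of these
(to all of them, if there are fewer). Do the same for the other two axes.
Every out-degree is at most $3t$.

Let $p\ne p'$ be defining points of $v$. One of them is larger in two
coordinates, say $p$ in $x$ and $y$. Then $p'$ lies in the $z$-column of
$p$, and $v$ dominates every point of that column up to the height of $p'$.
Hence $p'$ is the lowest point of its color in the column, and fewer than
$t$ colors occur below it. So there is an arc from $p$ to $p'$.

Any two defining points are therefore joined by an arc. As there are at most
three of them, they can be ordered into a directed path with at most two
arcs. This path determines $v$, and there are at most $|P|(1+3t+9t^2)$ such
paths.
\end{proof}

\subsection{Approximate levels}

\begin{lemma}\label{lem:witness}
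For every integer $t\ge1$ there is a set $W_t\subset\IZ^3$ of
$O(\vare^{-6}(n/t)\log^3(2t))$ \emph{witnesses} such that
\begin{enumerate}
\item[(a)] $k_S(w)\ge t$ for every $w\in W_t$, and
\item[(b)] every $q\in\IZ^3$ with $k_S(q)\ge t^+$ dominates a point of
$W_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=t^+$ and $\rho=480\,\delta^{-2}\ln(2t)/t$. The claimed size is
$\Theta(n\rho^3t^2)$. If $\rho>1$, take $W_t=M_T(S)$ and apply
Lemma~\ref{lem:exact}. So assume $\rho\le1$, which implies $\delta t\ge4$.

Sample each color independently with probability $\rho$, let $R$ consist of
all points of the sampled colors, and put
$r=\lceil(1+\delta/2)\rho t\rceil\le2\rho t$. Let
$W'=\{v\in M_r(R):k_S(v)\ge t\}$. Call $q\in M_T(S)$ \emph{missed} if it
dominates no point of $W'$, and let $W_t$ consist of $W'$ and the missed
points. Properties (a) and (b) hold for every sample, so it remains to bound
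the expected size.

Fix $q\in M_T(S)$. An \emph{$x$-move} from a point $u$ picks a color present
in $u$, and lowers $u_x$ to the least $x$-coordinate of a point of that
color dominated by $u$. Define $y$-moves and $z$-moves likewise. Let $V$ be
the set of points reachable from $q$ by an $x$-move, then a $y$-move, then a
$z$-move. This set does not depend on the sample, and $|V|\le T^3$ because
$k_S(q)=T$.

If $k_R(q)\ge r$, then $V$ contains a point of $M_r(R)$. Indeed, in each
move pick the sampled color whose least coordinate is the $r$-th smallest.
Exactly $r$ sampled colors remain, and lowering that coordinate any further,
at once or after the later moves, would leave fewer than $r$. Consequently,
$q$ can be missed only if
\[ k_R(q)<r,\qquad\text{or}\qquad
k_R(v)\ge r\ \text{ for some $v\in V$ with $k_S(v)<t$.} \]

The mean of $k_R(q)$ is $\rho T\ge(1+3\delta/4)\rho t$, and the mean of each
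such $k_R(v)$ is below $\rho t$. So in each of these at most
$T^3+1\le(2t)^3$ events, a binomial variable with mean $\mu\le2\rho t$
deviates from $\mu$, in a specified direction, by at least
$\lambda=\delta\rho t/4$. By the Chernoff bound, each event has probability
at most
\[ \exp\Big(-\frac{\lambda^2}{2\mu+\lambda}\Big)
\le\exp\Big(-\frac{\delta^2\rho t}{80}\Big)=(2t)^{-6}. \]
Thus $q$ is missed with probability at most $(2t)^{-3}$. Applying
Lemma~\ref{lem:exact} to $R$ and to $S$ gives
\[ \mathbf{E}\,|W_t|\le13\rho n\,r^2+13nT^2(2t)^{-3}=O(n\rho^3t^2), \]
and some sample achieves this bound.
\end{proof}

\subsection{Final structure}

By Lemma~\ref{lem:witness}, asking whether $q$ dominates a point of $W_t$ is
a $t$-test. It answers \yes\ exactly when $q_z\ge f_t(q_x,q_y)$, where
\[ f_t(x,y)=\min\{w_z : w\in W_t,\ w_x\le x,\ w_y\le y\} \]
and the minimum of the empty set is $\infty$.

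A standard sweep, also used in~\cite{r17}, partitions the region where $f_t$
is finite into at most $2|W_t|$ rectangles on which $f_t$ is constant.
Insert the quadrants $[w_x,\infty)\times[w_y,\infty)$ in increasing order of
$w_z$, maintaining the staircase that bounds their union. Skip any quadrant
that is already covered. A quadrant that hides $d$ apexes of the staircase
adds a region on which $f_t=w_z$, and vertical cuts divide this region into
at most $d+1$ rectangles. Each apex is hidden at most once, which gives the
bound. Since queries are integer points, the rectangles may be taken closed
and disjoint.

\paragraph{Data structure.}
For every $j<L$, label each rectangle of $f_{t_j}$ with $t_j$ and with its
\emph{height}, the value of $f_{t_j}$ on it. Store the rectangles of all
thresholds together, as in Fact~\ref{fact:encl}. (Using rectangle stabbing
to search several subdivisions at once is a known device; see
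\cite{aal10,ac20} for work on such searches.)

\paragraph{Query algorithm.}
Report the rectangles containing $(q_x,q_y)$. Among those of height at most
$q_z$, return the largest label $t_j$, or $0$ if there are none. This is
correct by Lemma~\ref{lem:ladder}.

\paragraph{Analysis.}
Since $\log^3(2t)/t=O(t^{-1/2})$ and $t_j\ge(1+\delta)^j$, the number of
rectangles is $N\le2\sum_j|W_{t_j}|=O(\vare^{-7}n)$. A query reports at most
one rectangle for each threshold, so it takes
$O(\log n+\log N+L)=O(\vare^{-1}\log n)$ time. Theorem~\ref{thm:dom} is
proved. \qed

\begin{remark}
The map $(x,y)\mapsto(x,-x,-y)$ turns a query $[a,b]\times[c,\infty)$ on
planar points into the dominance query $(b,-a,-c)$. So for fixed $\vare$,
Theorem~\ref{thm:dom} also gives the bounds for colored $3$-sided range
search in~\cite[Theorem~5(A)]{r17}. The space bound there is independent of
$\vare$, whereas ours is not.
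\end{remark}

\section{Conclusion and Future Work}\label{sec:concl}

Both structures approximate the levels of the colored count directly,
without first passing to an uncolored counting problem. We leave two
questions.
\begin{enumerate}
\item Can the space in Theorems~\ref{thm:stab} and~\ref{thm:dom} be made
independent of $\vare$ by equally simple means?
\item The sets $W_t$ can be built in expected polynomial time by following
the proof of Lemma~\ref{lem:witness}. Can they be built in $\Oe(n\log n)$
time?
\end{enumerate}

\end{document}
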